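# Presentation independence of the volume of a representation variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulase and Penkava state that the volume of $\mathrm{Hom}(\Pi,G)$ depends only on $\Pi$, on the compact Lie group $G$, and on the deficiency of the presentation used. Their argument asserts its key step without proof. We give a short complete proof under the hypothesis their argument uses, that the identity is a regular value. More generally, the regular part of the volume is invariant with no hypothesis at all. One case allowed by their wording is not settled here.

## 1. Introduction

Fix a compact Lie group $G$ and a Haar measure on it. A presentation $\Pi=\langle a_1,\dots,a_k\mid q_1,\dots,q_r\rangle$ has *deficiency* $k-r$. It gives a map $q:G^k\to G^r$ with $q^{-1}(1)=\mathrm{Hom}(\Pi,G)$. Let $f_q$ be the density of the push-forward of Haar measure. When $f_q$ is smooth near $1$, Mulase and Penkava call $f_q(1)$ the volume of $\mathrm{Hom}(\Pi,G)$. Their main theorem [MP, Theorems 0.2 and 2.6] says that presentations of equal deficiency give equal volumes.

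### What was known

The proof in [MP] has three gaps.

1. It assumes that a change of generators induces a bijection of $G^k$. This fails for $a\mapsto a^2$ in $\mathbb Z/5$, but is easily repaired.
2. The proof of Theorem 2.3 asserts that $h_q(z,1)=h_{sb}(z,1)$, that is, that two submersions with the same zero set induce the same measure on it. The maps $x$ and $2x$ show that this is not automatic. This step is the content of the theorem.
3. Theorem 2.6 assumes smooth densities but invokes Theorem 2.3, which assumes that $1$ is a regular value. For general maps these conditions differ. The height function on two unit spheres centred at heights $\pm1$ has constant density near the critical value $0$.

The measure in question is a form of Reidemeister torsion [Wi], so it is invariant under simple homotopy equivalence of presentation complexes [Mi]. But even homotopy equivalent 2-complexes need not be simple homotopy equivalent [Me]. For arbitrary changes of presentation, Fox calculus gives invariance only up to a unit, as in [Wa]. I know of no earlier proof that closes gap 2.

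### What is proved

Let $R_q\subset\mathrm{Hom}(\Pi,G)$ be the set of points at which $dq$ is onto. It carries the fibre measure $\mu_q$: in local coordinates $(z,w)$ with $w=q$, if Haar measure on $G^k$ is $h(z,w)\,dz\,dw$, then $\mu_q=h(z,1)\,dz$. Here $dw$ is Haar measure on $G^r$.

**Theorem 1.** *If $q$ and $s$ are finite presentations of $\Pi$ of equal deficiency, then $R_q=R_s$ and $\mu_q=\mu_s$.*

If $1$ is a regular value, Fubini's theorem shows that $f_q$ is smooth near $1$ and that $f_q(1)=\mu_q(R_q)$. Hence:

**Corollary.** *If $1$ is a regular value for one presentation, it is so for every presentation of the same deficiency, and all of them give the same volume. In particular, this volume is invariant under Andrews–Curtis moves.*

The main new ingredient is the following. Call a group *admissible* if it is torsion-free and acts freely and cellularly on a 2-complex with the rational homology of a point. Subgroups of admissible groups are admissible.

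**Theorem 2.** *Let $L$ be a finitely generated admissible group, $A\in GL_n(\mathbb ZL)$, and $V:L\to O(d)$ a representation. Then $\det V(A)=\pm1$.*

This would follow from the vanishing of the Whitehead group of $L$, which we do not assume.

### Where this falls short

If $f_q$ and $f_s$ are continuous at $1$, let $m_q=f_q(1)-\mu_q(R_q)$ be the contribution of the critical points. Theorem 1 gives
$$f_q(1)-f_s(1)=m_q-m_s .$$
So the statement of [MP] holds whenever the critical points contribute nothing. **I do not settle the remaining case, in which the densities are smooth although the critical points do contribute.** The argument of [MP] does not reach that case either.

The proof below uses no distributions and no Andrews–Curtis moves. It is not more elementary than the argument printed in [MP], because it must supply the step omitted there.

### Quoted results

Besides basic Fox calculus, covering theory and Bass–Serre theory, we use the following.

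- **Dicks–Dunwoody** [DD, Corollary 5.6]. Let $P$ be a free submodule of a $\mathbb Q\Gamma$-module. Every $\Gamma$-stable coset $\xi+P$ is the vertex set of an oriented $\Gamma$-tree.
- **Mahler** [Ma; see also Ad2]. If $\alpha$ is algebraic and $|\alpha-1|_p<1$, then $\alpha$ is a root of unity or $\log_p\alpha$ is transcendental.
- **Brauer** [Se, Theorems 20 and 43]. Every character of a finite group is an integer combination of characters induced from one-dimensional ones. If $\varphi$ is a Brauer character in characteristic $\ell$ and $g'$ is the $\ell$-regular part of $g$, then $g\mapsto\varphi(g')$ is a virtual character.

## 2. Reduction to a determinant

For finite $G$, Theorem 1 is immediate, so let $d=\dim G\ge1$.

Adding a generator $b$ and a relator $b\,u(a)^{-1}$ changes neither $R_q$ nor $\mu_q$. Indeed, the substitution $b\mapsto b\,u(a)$ preserves Haar measure and turns the new map into $q\times\mathrm{id}$. Add to each presentation, in this way, the generators of the other. Now $q$ and $s$ have the same generators and the same normal closure. By equality of deficiencies, they have the same number $n$ of relators.

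Write each $s_j$ as a product of conjugates of the $q_i^{\pm1}$, and conversely. Fox differentiation gives $n\times n$ matrices $A,B$ over $\mathbb Z\Pi$ with
$$J_s=AJ_q,\qquad J_q=BJ_s, \tag{1}$$
where $J_q$ and $J_s$ are the Fox Jacobians.

Let $\rho\in\mathrm{Hom}(\Pi,G)$ and $V=\mathrm{Ad}\circ\rho:\Pi\to O(d)$. With tangent spaces trivialized by right translation, $dq_\rho=V(J_q)$. So (1) gives $R_q=R_s$, and
$$\mu_q=|\det V(A)|\,\mu_s\quad\text{at }\rho\in R_q. \tag{2}$$

Fix $\rho\in R_q$, and let $X$ be the presentation complex of $q$, triangulated. Surjectivity of $V(J_q)$ means $H^2(X;V)=0$. Since $V$ is self-dual,
$$H_2(X;V)=0. \tag{3}$$

## 3. Theorem 2 implies Theorem 1

Let $K$ be the union of the finitely generated subgroups $H\le\Pi$ with $\mathrm{Hom}(H,\mathbb Z)=0$. Two such subgroups generate a third, so $K$ is a normal subgroup and $H_1(K;\mathbb Q)=0$. Put $L=\Pi/K$.

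*Every nontrivial finitely generated subgroup of $L$ maps onto $\mathbb Z$.* To see this, let $H\le\Pi$ be finitely generated, and suppose its image in $L$ does not map onto $\mathbb Z$. The image of $H\cap K$ in $H^{\rm ab}$ is generated by finitely many elements of $H\cap K$. These lie in one subgroup $H_0$ of the union defining $K$. Any homomorphism $\langle H,H_0\rangle\to\mathbb Z$ kills $H_0$, hence $H\cap K$, hence $H$. So $H\le K$.

In particular, $L$ is torsion-free. Let $\bar X\to X$ be the cover with deck group $L$.

**Lemma 3.** *$V$ is trivial on $K$, and $\bar X$ has the rational homology of a point.*

The proof is the tower method of Adams [Ad1] and Howie [Ho], with twisted coefficients. A related obstruction appears in recent work on Wall's D(2) problem; see [D2].

*Proof.* We first show that every simplicial map $P\to X$ from a finite connected complex factors as $P\to Y\to X$, where $Y$ is a finite connected complex of dimension at most 2 and
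$$H_2(Y;V)=0,\qquad H^1(Y;\mathbb Z)\to H^1(P;\mathbb Z)\ \text{ is injective.} \tag{4}$$

Start with $Y$ the image of $P$. If injectivity fails, lift $P$ to a connected infinite cyclic cover of $Y$, and replace $Y$ by the image of the lift. The number of vertices of $Y$ increases, since otherwise the cover would have a section. It is bounded by the number of vertices of $P$, so the process stops.

Condition (3) survives each step. It passes to subcomplexes because there are no 3-cells. It passes to infinite cyclic covers because a matrix over $\mathbb R[t^{\pm1}]$ that is injective at $t=1$ is injective. This proves (4).

Now let $H$ be one of the subgroups defining $K$. It is a quotient of a finitely presented group with finite abelianization. So it is the image of $\pi_1P$ for some $P\to X$ as above with $H^1(P;\mathbb Z)=0$. Then $H^1(Y;\mathbb Z)=0$, so $\chi(Y)\ge1$ and
$$d\le d\,\chi(Y)=\dim H_0(Y;V)-\dim H_1(Y;V).$$
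Thus $\dim H_0(Y;V)=d$, which means that $V$ is trivial on $\pi_1Y$. So it is trivial on $H$, and hence on $K$.

Next let $P\subset\bar X$ be a finite connected subcomplex, and factor $P\to X$ as in (4). The image of $\pi_1Y$ in $L$ is trivial. Otherwise it would map onto $\mathbb Z$ and give a nonzero class in $H^1(Y;\mathbb Z)$ vanishing on $P$. So the inclusion $P\subset\bar X$ factors through $Y$. Also $V$ is trivial on $\pi_1Y$, so $H_2(Y;\mathbb R)=0$. As $P$ was arbitrary, $H_2(\bar X;\mathbb R)=0$. Finally, $H_1(\bar X;\mathbb Q)=H_1(K;\mathbb Q)=0$. ∎

So $L$ is admissible and $V$ factors through $L$. Over $\mathbb ZL$, the map $v\mapsto vJ_q$ is the boundary map $C_2(\bar X)\to C_1(\bar X)$ for the original cells, and it is injective. By (1), $(BA-1)J_q=0$, so $BA=1$ over $\mathbb ZL$. Exchanging $q$ and $s$ gives $AB=1$. Theorem 2 now gives $\det V(A)=\pm1$, and (2) gives Theorem 1.

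## 4. Proof of Theorem 2

We treat characters of finite order by a $p$-adic integration, and then reduce to them. The use of centralizers follows the work of Burghelea [Bu] and Eckmann [Ec] on cyclic homology of group rings. The use of $p$-adic logarithms is suggested by [Ol].

**Lemma 4.** *Let $L$ be admissible and $1\ne\gamma\in L$, with centralizer $Z(\gamma)$. There is a homomorphism $\lambda_\gamma:Z(\gamma)\to\mathbb Q$ with $\lambda_\gamma(\gamma)=1$, whose image is generated by numbers $1/i$ such that $\gamma$ is an $i$-th power in $L$.*

*Proof.* Let $E$ be the quotient by $\langle\gamma\rangle$ of the 2-complex on which $L$ acts. It has the rational homology of $\langle\gamma\rangle\cong\mathbb Z$. The group $\Gamma=Z(\gamma)/\langle\gamma\rangle$ acts freely on the cells of $E$. It acts trivially on $H_1(E;\mathbb Q)=\langle\gamma\rangle\otimes\mathbb Q$.

Let $\xi$ be a 1-cycle that is nonzero in rational homology. The coset $\xi+\partial C_2(E;\mathbb Q)$ is $\Gamma$-stable, and $\partial C_2\cong C_2$ is a free $\mathbb Q\Gamma$-module. By Dicks–Dunwoody, the coset is the vertex set of a $\Gamma$-tree. Its elements are nonzero finite chains, so they have finite stabilizers in $\Gamma$.

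Their stabilizers in $Z(\gamma)$ are therefore torsion-free and contain $\langle\gamma\rangle$ with finite index. So they are infinite cyclic. Each has a unique homomorphism to $\mathbb Q$ with $\gamma\mapsto1$. By uniqueness, these homomorphisms agree on edge groups and are compatible with conjugation. They extend over the Bass–Serre presentation of $Z(\gamma)$ by sending the stable letters to $0$. ∎

**Lemma 5.** *Let $L$ be admissible, $m$ a power of a prime $p$, $\kappa:L\to\mathbb Z/m$ a homomorphism, and $\zeta^m=1$. Let $A=\sum A_g\,g$ be an invertible $n\times n$ matrix over the group ring of $L$ with algebraic integer coefficients. Then*
$$\det\Big(\sum A_g\zeta^{\kappa(g)}\Big)\Big/\det\Big(\sum A_g\Big)$$
*is a root of unity.*

*Proof.* **Weights.** In each conjugacy class on which $\kappa\neq0$, choose an element $\gamma$. For each $h$ in the class, choose $t_h$ with $t_hht_h^{-1}=\gamma$. When $ab$ lies in this class, $t_{ab}\,a\,t_{ba}^{-1}$ centralizes $\gamma$, and we put
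$$w(a,b)=\lambda_\gamma(t_{ab}\,a\,t_{ba}^{-1}).$$
When $\kappa(ab)=0$, put $w(a,b)=0$. Directly from the definition,
$$w(ab,c)=w(a,bc)+w(b,ca),\qquad w(a,1)=1\ \text{ if }\kappa(a)\ne0. \tag{5}$$
An element with $\kappa(\gamma)\ne0$ is not an $m$-th power. So by Lemma 4, every $m\,w(a,b)$ is a $p$-integral rational number.

**A deformation of $A$.** Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing $\zeta$ and the coefficients of $A$ and $A^{-1}$. Regard $\kappa(g)$ as an integer in $[0,m)$. Put
$$S=\mathcal O[[x-1]],\qquad y=x^m-1,\qquad D=x\frac{d}{dx}.$$
Let $\Lambda$ be the set of sums $P=\sum P_g\,g$ with $P_g\in x^{\kappa(g)}M_n(\mathcal O[[y]])$ that are finite modulo each power of $y$. It is a $y$-adically complete ring, $D$ is a derivation of it, and setting $x=1$ gives $\Lambda/y\Lambda\cong M_n(\mathcal OL)$. Hence
$$M=\sum A_g\,x^{\kappa(g)}g$$
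is invertible in $\Lambda$. Summing coefficients is a ring homomorphism $\Lambda\to M_n(S)$ commuting with $D$. So $u(x)=\det\sum A_gx^{\kappa(g)}$ is a unit of $S$. With $U=(DM)M^{-1}$, Jacobi's formula gives
$$Du/u=\sum_g\operatorname{tr}U_g. \tag{6}$$

**A primitive.** For $P,Q\in\Lambda$ define
$$\langle P,Q\rangle=\sum_{a,b}w(a,b)\operatorname{tr}(P_aQ_b)\ \in\ m^{-1}S.$$
By (5), $\langle PQ,R\rangle=\langle P,QR\rangle+\langle Q,RP\rangle$. Let $\Psi=\langle M,M^{-1}\rangle$. Since $DM=UM$ and $D(M^{-1})=-M^{-1}U$,
$$D\Psi=\langle UM,M^{-1}\rangle-\langle M,M^{-1}U\rangle=\langle U,1\rangle=\sum_{\kappa(g)\ne0}\operatorname{tr}U_g .$$
The remaining terms of (6) sum to a series $F(y)\in\mathcal O[[y]]$. It equals $D(\Phi(y))$, where
$$\Phi(y)=\int_0^y\frac{F(t)\,dt}{m(1+t)}$$
converges for $|y|_p<1$. Integrating (6) gives an identity of power series in $x-1$:
$$\log\frac{u(x)}{u(1)}=\Psi(x)-\Psi(1)+\Phi(x^m-1). \tag{7}$$

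We may evaluate (7) anywhere in the disc $|x-1|_p<1$. Indeed, $\Psi$ has bounded coefficients, and the two substituted series $u(x)/u(1)-1$ and $x^m-1$ lie in $(x-1)S$. The point $\zeta$ lies in this disc, and there the last term is $\Phi(0)=0$. So
$$\log_p\big(u(\zeta)/u(1)\big)=\Psi(\zeta)-\Psi(1).$$
Now $M^{-1}\equiv\sum(A^{-1})_g\,x^{\kappa(g)}g \pmod y$, and $y$ vanishes at $1$ and at $\zeta$. So $\Psi(1)$ and $\Psi(\zeta)$ are finite sums of algebraic numbers. By Mahler's theorem, $u(\zeta)/u(1)$ is a root of unity. ∎

*Proof of Theorem 2.* For a finite-dimensional representation $W$ of $L$, put $\delta(W)=\det W(A)$. This is multiplicative in short exact sequences, so it extends to virtual representations. It commutes with homomorphisms of the coefficient ring.

*Characters of finite order.* For such a character $\psi$, we claim that $\delta(\psi)$ is a root of unity. For the trivial character it is a unit of $\mathbb Z$. Otherwise choose a prime $p$ dividing the order, and write $\psi=\psi'\zeta^\kappa$, with $\psi'$ of order prime to $p$ and $\zeta$ of $p$-power order. Lemma 5, applied to $\sum A_g\psi'(g)g$, shows that $\delta(\psi)/\delta(\psi')$ is a root of unity. The claim follows by induction on the order.

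*Complex representations with finite image.* Let $L'\le L$ have finite index, and let $\psi$ be a character of $L'$ of finite order. Then $\delta(\mathrm{Ind}_{L'}^L\psi)=\det\psi(A')$, where $A'$ is the invertible matrix of $A$ acting on the free right $\mathbb ZL'$-module $(\mathbb ZL)^n$. This is a root of unity, since $L'$ is admissible. By Brauer induction, $\delta(W)$ is a root of unity for every virtual complex representation $W$ of a finite quotient of $L$.

*Orthogonal representations.* The entries of the matrices $V(g)$ generate a finitely generated subring $T\subset\mathbb R$. For a maximal ideal $\mathfrak m$, the field $T/\mathfrak m$ is finite. So the reduction $\bar V$ has finite image. It is self-dual, so its Brauer character is real.

By Brauer's lifting theorem, $\bar V$ is the reduction, in the Grothendieck group, of a virtual complex representation $W$ of that finite image with real character. Then $\delta(W)$ is both real and a root of unity, so it is $\pm1$. Hence $\delta(V)^2\equiv1\pmod{\mathfrak m}$. The maximal ideals of a finitely generated domain intersect in zero, so $\delta(V)^2=1$. ∎

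## 5. The surface formulas

For completeness, here is a proof of the other two results of [MP], Theorems 0.3 and 0.4. The argument is classical, going back to Frobenius and Schur (see also [KW]), and I claim no novelty for it.

Normalize $|G|=1$. Let $\pi$ be irreducible, of dimension $n_\pi$ and Frobenius–Schur indicator $\nu_\pi$. Schur's lemma gives
$$\iint\pi([x,y])\,dx\,dy=\int\frac{\chi_\pi(y)}{n_\pi}\,\pi(y^{-1})\,dy=\frac{I}{n_\pi^{2}},\qquad \int\pi(x^2)\,dx=\frac{\nu_\pi}{n_\pi}I .$$
By independence, the mean of $\pi(q)$ is $c_\pi I$. Here $c_\pi=n_\pi^{-2g}$ for a product of $g$ commutators, and $c_\pi=(\nu_\pi/n_\pi)^k$ for a product of $k$ squares.

If $\sum n_\pi^2|c_\pi|<\infty$, then $\sum n_\pi c_\pi\chi_\pi$ is a continuous function with the same Fourier coefficients as the push-forward measure. By Peter–Weyl it equals $f_q$. So $f_q(1)$ is $\sum n_\pi^{2-2g}$ in the first case and $\sum\nu_\pi^k\,n_\pi^{2-k}$ in the second. Undoing the normalization multiplies these by $|G|^{2g-1}$ and $|G|^{k-1}$. In this section $f_q(1)$ means the value of a continuous density, which need not be smooth.

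## References

- [Ad1] J. F. Adams, A new proof of a theorem of W. H. Cockcroft, *J. London Math. Soc.* 30 (1955).
- [Ad2] W. W. Adams, Transcendental numbers in the $P$-adic domain, *Amer. J. Math.* 88 (1966).
- [Bu] D. Burghelea, The cyclic homology of the group rings, *Comment. Math. Helv.* 60 (1985).
- [D2] *A six-cell counterexample to Wall's D(2) problem and its covers*, arXiv:2612.00660.
- [DD] W. Dicks and M. J. Dunwoody, Retracts of vertex sets of trees and the almost stability theorem, *J. Group Theory* 10 (2007); arXiv:math/0510151.
- [Ec] B. Eckmann, Cyclic homology of groups and the Bass conjecture, *Comment. Math. Helv.* 61 (1986).
- [Ho] J. Howie, On pairs of 2-complexes and systems of equations over groups, *J. Reine Angew. Math.* 324 (1981).
- [KW] G. Kopp and J. Wiltshire-Gordon, *Word-induced measures on compact groups*, arXiv:1102.4353.
- [Ma] K. Mahler, Ein Beweis der Transzendenz der $P$-adischen Exponentialfunktion, *J. Reine Angew. Math.* 169 (1933), 61–66.
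- [Me] W. Metzler, Die Unterscheidung von Homotopietyp und einfachem Homotopietyp bei zweidimensionalen Komplexen, *J. Reine Angew. Math.* 403 (1990).
- [Mi] J. Milnor, Whitehead torsion, *Bull. Amer. Math. Soc.* 72 (1966).
- [MP] M. Mulase and M. Penkava, *Volume of representation varieties*, arXiv:math/0212012.
- [Ol] R. Oliver, *Whitehead Groups of Finite Groups*, Cambridge University Press, 1988.
- [Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
- [Wa] M. Wada, Twisted Alexander polynomial for finitely presentable groups, *Topology* 33 (1994).
- [Wi] E. Witten, On quantum gauge theories in two dimensions, *Comm. Math. Phys.* 141 (1991).
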